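\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\title{The accuracy of rods and clocks in general relativity, and the role of the stress-energy tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textit{Thus any real clock is at best an approximation to an ideal clock.} James L. Anderson (1999)

\section{Introduction}

How good an approximation? And what must be true of matter if the answer is not to depend on what the clock is made of? Brown (2009) defended two theses. The first is that the clock hypothesis, according to which a clock records the length of its world-line, has to be earned separately for each kind of clock, as it was by Sherwin (1960) for iron nuclei and by Eisele (1987) for muons. The second is that such universality as rods and clocks display is owed, not to Einstein's field equations, but to the Einstein equivalence principle. This is the further assumption that in suitable local coordinates all the non-gravitational laws take their special relativistic form, free of curvature terms.

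The second thesis has been developed by Read, Brown and Lehmkuhl (2018) and questioned by Weatherall (2021). But the derivations of the clock hypothesis known to me still treat one mechanism at a time. Anderson (1999) dealt with orbiting pairs of bodies in an expanding universe. The strongest result is that of Fletcher (2013): for any time-like curve in any space-time, some light clock measures its length as accurately as one pleases. That theorem takes light to follow null geodesics, an assumption criticized by Menon, Linnemann and Read (2020). Departures from ideal behaviour have been calculated for particular quantum clocks by Lorek, Louko and Dragan (2015) and by Zambianco and Perche (2025). The contrast with the geodesic principle is marked. There one has the theorem of Geroch and Jang (1975), which needs only a conservation law and an energy condition.

This paper supplies a counterpart for rods and clocks, with an explicit error term. Suppose a clock of radius $\ell$ works over a range of energies from $E_0$ to $E_1$, and that its mass at the two ends of the range never exceeds $M_0$ and $M_1$. Send it along a curve with acceleration $\mathbf a$ through curvature of magnitude $\mathcal R$. If it survives this and all gentler versions of the journey undamaged, then its mean reading differs from the length of the curve by at most
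\[
\frac{M_0+M_1}{E_1-E_0}\left[\int\big(|\mathbf a|\,\ell+4\mathcal R\,\ell^2\big)\,dt+O(\ell^3)\right].
\]
Nothing is assumed about the mechanism beyond an action principle in which the metric is the only ambient field. The action may contain arbitrary curvature couplings.

Section 2 makes these terms precise. Section 3 proves the bound, together with a version for rods and a version for quantum devices that needs no assumption about damage. In section 4 it is shown that in special relativity the bound is the best possible, constant included. Section 5 derives the clock hypothesis in general relativity, and shows by examples that minimal coupling can be dispensed with while the conditions that replace it cannot. The ideas I have borrowed are identified in the first endnote.$^1$

\section{Rods, clocks and their journeys}

\subsection{The journey}

Take $c=1$ and signature $(-+++)$. Consider a smooth time-like curve of length $\tau$, and non-rotating Fermi coordinates $(t,\mathbf x)$ on the tube $0\le t\le\tau$, $|\mathbf x|\le\ell$ around it. In these coordinates (Poisson, Pound and Vega 2011, section 9)
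\begin{equation}\label{fermi}
g=-(1+\mathbf a\cdot\mathbf x)^2dt^2+d\mathbf x^2+k+O(|\mathbf x|^3),
\end{equation}
where
\[
k_{00}=-R_{0m0n}x^mx^n,\qquad k_{0i}=-\tfrac23R_{0min}x^mx^n,\qquad k_{ij}=-\tfrac13R_{imjn}x^mx^n .
\]
In flat space-time the first two terms of (\ref{fermi}) are exact. Let $\mathcal R(t)$ be the largest value of $|R_{\mu m\nu n}e^me^n|$ over indices $\mu,\nu$ and unit 3-vectors $\mathbf e$. The radius $\ell$ is to be small enough that the coordinates are regular, $\partial_t$ is time-like and the slices of constant $t$ are space-like. In flat space-time this means $|\mathbf a|\ell<1$.

A \textit{journey} is such a tube with $g_{\mu\nu}=\eta_{\mu\nu}$ near $t=0$ and $t=\tau$, so that instruments are prepared and read in inertial laboratories. Any curve in any space-time can be treated in this way.$^2$ The \textit{gentler versions} of a journey are given by
\[
g^\lambda_{\mu\nu}(t,\mathbf x)=g_{\mu\nu}(t,\lambda\mathbf x),\qquad 0\le\lambda\le1 .
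\]
They have the same length $\tau$, with acceleration $\lambda\mathbf a$ and with curvature on the central line reduced by the factor $\lambda^2$. At $\lambda=0$ the instrument stays at home.

Let $e_A$ be the orthonormal frame of $g^\lambda$ in which $e_0$ is normal to the slices and the other three vectors come from the coordinate axes by the Gram-Schmidt process. Write $\sqrt{-g}\,d^3x=N\,dV$, with $N$ the lapse and $dV$ the volume element of a slice. Define the \textit{exposure} $J$ of the journey by
\[
J=\int_0^1\!\!\int_0^\tau\varepsilon\,dt\,d\lambda,\qquad
\varepsilon(t,\lambda)=\max_{|\mathbf x|\le\ell}\ \frac N2\sum_{A,B}\big|(\partial_\lambda g^\lambda)(e_A,e_B)\big| .
\]
It is a time, and it depends on the geometry alone. From (\ref{fermi}),
\[
\partial_\lambda g^\lambda=-2(1+\lambda\mathbf a\cdot\mathbf x)(\mathbf a\cdot\mathbf x)\,dt^2+2\lambda k+O(\ell^3).
\]
Now $dt(e_0)=1/N$, $dt(e_i)=0$ and $N=1+\lambda\mathbf a\cdot\mathbf x+O(\ell^2)$, so the first term contributes at most $|\mathbf a|\ell+O(\ell^3)$ to $\varepsilon$. The frame differs from the coordinate frame by $O(\ell)$, and $\sum|k_{\mu\nu}|\le(1+6\cdot\frac23+9\cdot\frac13)\mathcal R\ell^2$, so the second contributes at most $8\lambda\mathcal R\ell^2+O(\ell^3)$. Hence
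\begin{equation}\label{J}
J\le\int_0^\tau\big(|\mathbf a|\ell+4\mathcal R\ell^2\big)\,dt+O(\ell^3).
\end{equation}
In flat space-time $J=\ell\int|\mathbf a|\,dt$ exactly.

\subsection{The matter}

An instrument is a test body confined to the tube, with dynamical variables $\psi$. The dynamical assumption is the following.

\begin{quote}
\textbf{Action hypothesis.} The instrument has an action $S=\int\mathcal L\,dt$. Here $\mathcal L$ is one and the same functional, on every journey and at every time, of $g_{\mu\nu}$, $\psi$ and finitely many of their time derivatives on the slice. Its first variation has the form
\begin{equation}\label{var}
\delta\mathcal L=\mathcal E(\delta\psi)+\frac12\int T^{\mu\nu}\delta g_{\mu\nu}\sqrt{-g}\,d^3x+\frac{d}{dt}\Theta(\delta g,\delta\psi),
\end{equation}
where $\mathcal E=0$ is the equation of motion and $\Theta$ is a functional of the same kind, linear in the variations.
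\end{quote}

In elementary mechanics $\Theta$ is $p\,\delta q$. When $\delta g=0$ I write $\Theta(\delta\psi)$. The tensor $T^{\mu\nu}$ is the one the instrument contributes to Einstein's equations.

Integration by parts shows that the hypothesis holds for every generally covariant local Lagrangian of finite order in $g_{\mu\nu}$ and $\psi$, provided the boundary conditions remove the terms at the wall of the tube. The Lagrangian may be non-linear, and may contain the curvature and its derivatives. It may also depend on the three scalars $x^i$ that label the world-lines of a case in which the instrument is mounted, and this is how the accelerating force is applied. The hypothesis also covers a quantum system with $\mathcal L=\mathrm{Re}\,\langle\psi|i\hbar\partial_t-H|\psi\rangle$, if $H$ is bounded and has a smooth functional derivative with respect to the metric. In that case $T^{\mu\nu}$ is an expectation value. What the hypothesis excludes is an ambient field, other than the metric, that varies along the way and acts on the works.

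Define the \textit{gross mass} on a slice by
\[
M(t)=\int\max_{A,B}|T^{AB}|\,dV .
\]
The dominant energy condition says that $|T^{AB}|\le T^{00}$ in every orthonormal frame (Hawking and Ellis 1973, section 4.3). When it holds, $M(t)$ is just the ordinary mass, the integral of the energy density $\rho=T(e_0,e_0)$.

\subsection{Readings and damage}

All families of solutions below are smooth in their parameters.

A \textit{clock} is a family $\psi_s(t)$, $0\le s\le1$, of laboratory solutions whose conserved energy
\[
E(s)=\Theta(\partial_t\psi_s)-\mathcal L
\]
increases strictly from $E_0$ to $E_1$. One may think of a watch wound more or less tightly, or of an atom in superpositions of two levels. Periodicity is not required.

Let $\psi_{s,\lambda}$ be the solution on the journey $g^\lambda$ that agrees with $\psi_s$ near $t=0$. The clock returns \textit{intact}, with \textit{reading} $r(s,\lambda)$, if it arrives in the state that its stay-at-home twin has at age $r$. That is, near $t=\tau$ it coincides with
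\begin{equation}\label{twin}
\tilde\psi_{s,\lambda}(t)=\psi_s\big(t-\tau+r(s,\lambda)\big).
\end{equation}
The function $r$ is to be smooth, with $r(s,0)=\tau$; for a periodic clock this fixes the number of whole ticks. If an overall phase is a symmetry whose charge is independent of $s$, as for normalized quantum states, a factor $e^{i\alpha(s,\lambda)}$ is allowed in (\ref{twin}). Note that the definition places no restriction on the value of $r(s,1)$, nor on what happens in transit. The \textit{mean reading} is
\[
\bar r=\frac1{E_1-E_0}\int_0^1r(s,1)\,E'(s)\,ds .
\]

A \textit{rod} is a body with two marks, whose coordinate separation is a smooth function $\Lambda(\psi)$. By (\ref{fermi}) this is their metric separation in the slice, up to a factor $1+O(\ell^2)$. Rods are tested by loading them. Choose a smooth time window $b(t)\ge0$, supported inside $(0,\tau)$, with $\int b\,dt=1$. Apply a tension $p(s)b(t)$ by adding $p(s)b(t)\Lambda$ to $\mathcal L$, where the impulse $p(s)$ increases from $p_0$ to $p_1$. Let $\psi_{s,\lambda}$ be the resulting solutions, all with the same initial state, and put
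\[
L(s,\lambda)=\int b\,\Lambda(\psi_{s,\lambda})\,dt,\qquad
\bar L(\lambda)=\frac1{p_1-p_0}\int_0^1L(s,\lambda)\,p'(s)\,ds .
\]
Thus $\bar L(1)$ is the mean length of the rod in transit, and $\bar L(0)$ its mean length at home. The rod returns intact if near $t=\tau$ it coincides with its equally loaded twin, $\tilde\psi_{s,\lambda}=\psi_{s,0}$.

Real instruments return only nearly intact, so a measure of the shortfall is needed. For a two-parameter family of laboratory solutions let
\[
\Omega=\partial_s\Theta(\partial_\lambda\psi)-\partial_\lambda\Theta(\partial_s\psi).
\]
This is the element of phase-space area. Let $\Omega$ and $\tilde\Omega$ denote its values at $t=\tau$ for $\psi_{s,\lambda}$ and for $\tilde\psi_{s,\lambda}$, the latter being formed, in the case of a clock, with whatever smooth reading $r$ has been assigned. The \textit{damage} to a clock is
\[
D=\frac1{E_1-E_0}\left|\int_0^1\!\!\int_0^1(\Omega-\tilde\Omega)\,ds\,d\lambda\right| ,
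\]
and for a rod $p_1-p_0$ replaces $E_1-E_0$. The damage is found by inspecting the returned instruments in the laboratory, and it vanishes if they are intact. For local fields $\Omega$ is the integral of a smooth function of finitely many derivatives of $\psi$, $\partial_s\psi$ and $\partial_\lambda\psi$. So, as long as these stay bounded, $D$ is at most a constant times the largest discrepancy between their values for $\psi$ and for $\tilde\psi$.

\section{Action and reaction}

For $j=0,1$, let $M_j$ be the greatest gross mass attained by the solutions $\psi_{j,\lambda}$.

\begin{quote}
\textbf{Theorem 1.} \textit{Under the action hypothesis, every clock on every journey satisfies}
\begin{equation}\label{clock}
|\bar r-\tau|\le\kappa J+D,\qquad \kappa=\frac{M_0+M_1}{E_1-E_0},
\end{equation}
\textit{and every rod satisfies}
\begin{equation}\label{rod}
|\bar L(1)-\bar L(0)|\le\frac{M_0+M_1}{p_1-p_0}\,J+D .
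\end{equation}
\end{quote}

\noindent\textit{Proof.} On the solution $\psi_{s,\lambda}$ define
\[
G(s,\lambda)=\frac12\int_0^\tau\!\!\int T^{\mu\nu}\,\partial_\lambda g^\lambda_{\mu\nu}\sqrt{-g}\,d^3x\,dt .
\]
Expanding in the frame $e_A$ gives $|G|\le\int M(t)\,\varepsilon\,dt$, and therefore
\begin{equation}\label{G}
\int_0^1\big|G(1,\lambda)-G(0,\lambda)\big|\,d\lambda\le(M_0+M_1)J .
\end{equation}

Take the clock first. Regard the action $S$ of $\psi_{s,\lambda}$, between $t=0$ and $t=\tau$, as a function on the unit square. Near both ends the metric is independent of $\lambda$, so (\ref{var}) gives
\[
dS=G\,d\lambda+\Theta_\tau-\Theta_0 ,
\]
where $\Theta_t$ is the one-form $\Theta(\partial_s\psi)\,ds+\Theta(\partial_\lambda\psi)\,d\lambda$ evaluated at time $t$. The initial state depends on $s$ alone, so $d\Theta_0=0$. Also $d\Theta_\tau=\Omega\,ds\wedge d\lambda$. Since $d(dS)=0$,
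\begin{equation}\label{area}
\Omega=-\partial_sG .
\end{equation}

Next consider the laboratory solutions $\psi_s(t)$. For these (\ref{var}) gives $\partial_s\mathcal L=\partial_t\Theta(\partial_s\psi_s)$, so in the $(s,t)$ plane
\[
d\big[\Theta(\partial_s\psi_s)\,ds+\Theta(\partial_t\psi_s)\,dt\big]
=\partial_s\big[\Theta(\partial_t\psi_s)-\mathcal L\big]\,ds\wedge dt=E'(s)\,ds\wedge dt .
\]
The one-form $\Theta_\tau$ of the family (\ref{twin}) is the pull-back of the bracketed one-form on the left under $t=r(s,\lambda)$. A phase factor adds to it only a constant charge times $d\alpha$, which is closed. Hence $\tilde\Omega=E'\,\partial_\lambda r$, and with (\ref{area}),
\begin{equation}\label{recip}
E'(s)\,\partial_\lambda r=-\partial_sG-(\Omega-\tilde\Omega).
\end{equation}
Integrate over the square. The left side gives $(E_1-E_0)(\bar r-\tau)$. The first term on the right is bounded by (\ref{G}), and the second by $(E_1-E_0)D$. This proves (\ref{clock}).

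For the rod the action includes the load, so
\[
dS=G\,d\lambda+L\,dp+\Theta_\tau-\Theta_0 .
\]
Here $\Theta_0=0$ and $\tilde\Omega=0$. Taking the exterior derivative yields $p'\,\partial_\lambda L=\partial_sG+\Omega$, and integration with (\ref{G}) gives (\ref{rod}). $\square$

\medskip

No adiabatic approximation has been made. If the reading is independent of the winding, as one demands of a good clock, the bound applies to each individual reading. More generally, if differently wound copies agree with one another to within $\delta$, each agrees with $\tau$ to within $\delta+\kappa J+D$.

For an intact clock, (\ref{recip}) says that
\[
\frac{\partial r}{\partial\lambda}=-\frac{\partial G}{\partial E}.
\]
On the left is the effect of the metric on the clock. On the right is the effect of winding the clock on the source of the metric. The constitution of the clock can enter the first only by way of the second, and this is why a general bound exists. The equation also bears on Brown's claim that clocks do not measure the metric in the strong sense of becoming correlated with it through a coupling. It is Hamilton's equation for a pointer $r$, with conjugate momentum $E$, driven by the interaction $-G$. In flat space-time that interaction merely records the motion of the case. In curved space-time it is the very coupling that appears in Einstein's equations.

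In quantum mechanics one can do without the notion of damage, and ask only that the reading be sharp.

\begin{quote}
\textbf{Theorem 2.} \textit{Let a quantum system satisfy the action hypothesis, with a bounded Hamiltonian that involves no time derivatives of the metric. Suppose its gross mass is at most $M$ in every normalized state. Fix an initial state, and let $A$ be any bounded observable whose standard deviation at $t=\tau$ is at most $\sigma$ for all $\lambda$. Then}
\[
\big|\langle A\rangle_{\lambda=1}-\langle A\rangle_{\lambda=0}\big|\le\frac{2M\sigma}{\hbar}\,J .
\]
\end{quote}

\noindent\textit{Proof.} By (\ref{var}), $|\langle\partial_\lambda H\rangle|\le M\varepsilon$ in every normalized state. As $\partial_\lambda H$ is self-adjoint, $\|\partial_\lambda H\|\le M\varepsilon$. Duhamel's formula gives $\|\partial_\lambda\psi(\tau)\|\le(M/\hbar)\int\varepsilon\,dt$. Because the norm of $\psi$ is constant,
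\[
|\partial_\lambda\langle A\rangle|=2\,\big|\mathrm{Re}\,\langle\partial_\lambda\psi|(A-\langle A\rangle)\psi\rangle\big|\le2\sigma\|\partial_\lambda\psi\| .
\]
Now integrate over $\lambda$. $\square$

\medskip

So a dial that is right on average at home, and is never very uncertain, is nearly right on average after any journey of small exposure.

\section{Special relativity}

In flat space-time only the energy density enters $G$. The gross mass may then be replaced by the ordinary mass as soon as $\rho\ge0$, and for an undamaged clock Theorem 1 becomes
\begin{equation}\label{sr}
|\bar r-\tau|\le\kappa\,\ell\int_0^\tau|\mathbf a|\,dt .
\end{equation}

The proper times of the various points of a rigidly accelerated case differ from $\tau$ by at most $\ell\int|\mathbf a|\,dt$. It is natural to suppose, with Ben-Ya'acov (2019), that the time kept by an extended clock must lie somewhere in this range. The factor $\kappa$, which may be very large, would then be an artefact of the proof. It is not.

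\begin{quote}
\textbf{Theorem 3.} \textit{Take any $E_1>E_0>0$, any $\delta>0$, and any journey in flat space-time with $\mathbf a=|\mathbf a|\,\mathbf e$ for a fixed unit vector $\mathbf e$. There is a clock obeying the dominant energy condition, with $M_j=E_j$ and $D=0$, whose final fields differ from those of its twin by a fraction at most $\delta$, and whose reading for every winding satisfies}
\[
r-\tau\ge(1-\delta)\,\kappa\,\ell\int_0^\tau|\mathbf a|\,dt .
\]
\end{quote}

\noindent\textit{Proof.} Take two complex scalar fields $\phi_0,\phi_1$ with
\begin{equation}\label{osc}
\mathcal L=\sum_j\int\Big[-\mathrm{Im}\,(\phi_j^*\partial_t\phi_j)-E_j\sqrt{-g_{00}}\,|\phi_j|^2\Big]d^3x .
\end{equation}
This is a covariant theory of oscillators fixed in the case, since for each $\mathbf x$ the action is a parametrization-independent integral along a world-line. Its stress-energy is that of dust, and on the present journeys $\rho=\sum E_j|\phi_j|^2$. For fields with phases $e^{-i\theta_j}$ one has $\Theta=\sum\int|\phi_j|^2\,\delta\theta_j\,d^3x$.

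Let $f_0,f_1$ be real smooth functions with $\int f_j^2\,d^3x=1$, supported inside the case in small neighbourhoods of $-\ell\mathbf e$ and $+\ell\mathbf e$ respectively. Put $x_j=\int(\mathbf e\cdot\mathbf x)f_j^2\,d^3x$. The clock is
\[
\phi_j=A_jf_j\,e^{-iE_jt},\qquad A_0=\cos(\pi s/2),\quad A_1=\sin(\pi s/2).
\]
Its ticks are the beats between the two fields. Its total charge is independent of $s$, its energy is $\sum A_j^2E_j$, and $M_j=E_j$.

Write $\beta=\int|\mathbf a|\,dt$. On the journey $g^\lambda$ the moduli $|\phi_j|$ do not change, and the final phases are
\[
\theta_j=E_j(\tau+\lambda\beta\,\mathbf e\cdot\mathbf x).
\]
Compare these with $\tilde\theta_j=E_j(\tau+\lambda\beta x_j)$. Up to a common phase, the $\tilde\theta_j$ are the phases of the twin at age
\[
r=\frac{\tilde\theta_1-\tilde\theta_0}{E_1-E_0}=\tau+\lambda\beta\,\frac{E_1x_1-E_0x_0}{E_1-E_0}.
\]
Both families have $\Theta_\tau=\beta\sum A_j^2E_jx_j\,d\lambda$, so $D=0$. As the supports shrink, $\theta_j-\tilde\theta_j\to0$ uniformly on them, $x_0\to-\ell$ and $x_1\to\ell$. At $\lambda=1$, therefore, $r-\tau\to\kappa\ell\beta$. $\square$

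\medskip

This fixes the extent to which Brown's first thesis is right. Consider a clock with the mass (53 GeV), level splitting (14.4 keV) and radius (about 5 fm) of the Fe$^{57}$ nucleus, so that $\kappa\approx7\times10^6$. At $10^{16}$ times terrestrial gravity, $|\mathbf a|\ell\approx5\times10^{-15}$. If the clock is undamaged, has positive energy density and keeps approximately its mass, then by (\ref{sr}) it is accurate to about four parts in $10^8$, whatever its mechanism. By Theorem 3 some clock with these specifications does no better. To explain the far greater accuracy of the real nucleus one must look inside it, as Sherwin did.

\section{General relativity}

\subsection{The clock hypothesis as a theorem}

\begin{quote}
\textbf{Theorem 4.} \textit{Fix a journey. For each small $\ell$ take a clock of radius $\ell$ satisfying the action hypothesis; the matter theory may vary with $\ell$.}

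(a) \textit{If $D\to0$ and $\kappa\ell\to0$, then $\bar r\to\tau$. On a geodesic, $\kappa\ell^2\to0$ may replace the second condition.}

(b) \textit{If the Lagrangians and boundary conditions are local and generally covariant, and the solutions obey the dominant energy condition, then}
\[
\kappa=\big(1+O(\ell)\big)\,\frac{m_0+m_1}{E_1-E_0},
\]
\textit{where $m_0,m_1$ are the masses at departure and the $O(\ell)$ term is bounded in terms of the journey alone.}
\end{quote}

\noindent\textit{Proof.} Part (a) follows from (\ref{J}) and (\ref{clock}).

For (b), let $h(t)$ be smooth and supported inside $(0,\tau)$. The flow of $h\partial_t$ preserves the labels $x^i$ and the wall, so it leaves the action unchanged. It varies the metric by
\[
\delta g_{\mu\nu}=h\,\partial_tg_{\mu\nu}+h'(\delta^0_\mu g_{0\nu}+\delta^0_\nu g_{\mu0}).
\]
Inserting this in (\ref{var}) on a solution gives $\int(hW-h'K)\,dt=0$, where
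\[
K=\int T(e_0,\partial_t)\,dV,\qquad W=\frac12\int T^{\mu\nu}\partial_tg_{\mu\nu}\sqrt{-g}\,d^3x .
\]
As $h$ is arbitrary, $K'=-W$. Uniformly in $\lambda$ we have $\partial_t=e_0+O(\ell)$ and $\partial_tg^\lambda_{\mu\nu}=O(\ell)$. The energy condition then gives $K=(1+O(\ell))M(t)$ and $|K'|\le C\ell K$, with constants depending only on the journey. By Gronwall's inequality $M(t)=(1+O(\ell))M(0)$, and so $M_j=(1+O(\ell))m_j$. $\square$

\medskip

Thus for matter obeying the energy condition, every sufficiently small clock that survives the journey keeps proper time, provided that its working range of energy is not too small a fraction of its mass. The same holds for rods by (\ref{rod}). For geometrically similar rods with bounded density and a fixed range of applied stress, $M_j=O(\ell^3)$ while $p_1-p_0$ is proportional to $\ell^2$. The fractional change in mean length is then $O(\ell)+O(D/\ell)$.

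\subsection{What is needed, and what is not}

Can the conditions of Theorem 4(a) be met on every journey by matter that violates the equivalence principle? Let $\chi$ be any polynomial scalar in the Riemann tensor without constant term. Take a complex field that vanishes on the wall of the case, with Lagrangian density
\[
-\big(g^{\mu\nu}\partial_\mu\psi^*\partial_\nu\psi+\chi|\psi|^2\big)\sqrt{-g}.
\]
Wherever $\chi\neq0$, no choice of coordinates removes the curvature from its equation of motion. Let the clock be the lowest mode of the cavity,
\[
\psi_s=(1+s)\,u(\mathbf x/\ell)\,e^{-i\pi t/\ell},\qquad u(\mathbf y)=\frac{\sin\pi|\mathbf y|}{|\mathbf y|}.
\]
This is a light clock made of waves rather than rays.

\begin{quote}
\textbf{Theorem 5.} \textit{On every journey, as $\ell\to0$, the cavity clock has bounded $\kappa$, and can be assigned a reading for which its final state approaches that of its twin and $D\to0$.}
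\end{quote}

\noindent\textit{Proof.} By linearity it is enough to construct the solution for $s=0$. With $\mathbf y=\mathbf x/\ell$ and $\xi=t/\ell$, the field equation is
\[
(-\partial_\xi^2+\Delta_y+\ell Q)\psi=0 .
\]
Here $Q$ is a second-order operator in $\partial_\xi$ and $\partial_y$. Its coefficients are smooth in $(t,\mathbf y,\lambda,\ell)$ down to $\ell=0$, and vanish near both ends of the journey and for $\lambda=0$.

Substitute $e^{-i\pi t/\ell}\sum_j\ell^jv_j(t,\mathbf y,\lambda)$, with $v_j=c_ju+v_j^\perp$, where $v_j^\perp$ is orthogonal to $u$ and vanishes on the wall. Order zero gives $v_0^\perp=0$. Order $j\ge1$ gives
\[
(\Delta_y+\pi^2)v_j=-2\pi i\,\partial_tv_{j-1}-Q_0v_{j-1}+F_j ,
\]
where $Q_0$ is $Q$ at $\ell=0$ with $\partial_\xi$ replaced by $-i\pi$, and $F_j$ depends only on $v_0,\dots,v_{j-2}$. The Dirichlet eigenvalue $\pi^2$ is simple. So the equation is soluble just when its right side is orthogonal to $u$, and this is a linear first-order differential equation for $c_{j-1}$. Solve it with $c_0(0)=1$ and the other initial values zero. Then $v_j^\perp$ is determined. Where $Q=0$ we have $F_j=\partial_t^2v_{j-2}$, and induction shows that there every $v_j^\perp$ vanishes and every $c_j$ is constant in $t$.

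Truncate the sum at some $j=n\ge1$. The result equals the laboratory solution near $t=0$, and has the form $c(\lambda,\ell)\,u\,e^{-i\pi t/\ell}$ near $t=\tau$. It solves the field equation up to a remainder that is $O(\ell^{n+1})$, together with its $\xi$, $\mathbf y$ and $\lambda$ derivatives.

Let $w$ be its difference from the exact solution, and $\|w\|$ the energy norm on the unit ball. Then $w$ vanishes near $t=0$, and the usual energy inequality reads
\[
\frac{d}{d\xi}\|w\|\le C\ell\|w\|+C\ell^{n+1}.
\]
Over $0\le\xi\le\tau/\ell$ this gives $\|w\|=O(\ell^n)$. The same estimate applies to $\partial_\xi w$ and then to $\partial_\lambda w$. Both vanish on the wall, and the extra terms in their equations are $O(\ell)$ times derivatives of $w$ of order at most two. By the field equation and elliptic regularity, those derivatives are bounded in $L^2$ by $C(\|w\|+\|\partial_\xi w\|+\ell^{n+1})$.

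Conservation of charge now shows that $|c|-1$ and its $\lambda$ derivative are $O(\ell^n)$. Define $r$ continuously by $c/|c|=e^{-i\pi(r-\tau)/\ell}$. At $t=\tau$ the differences $\psi-\tilde\psi$ and $\partial_\lambda(\psi-\tilde\psi)$ are $O(\ell^n)$ in the energy norm. Since $\Theta=2\,\mathrm{Re}\int\partial_t\psi^*\,\delta\psi\,d^3x$, it follows that $\Omega-\tilde\Omega=O(\ell^{n+2})$. And $E_1-E_0$ is a positive constant times $\ell$, so $D=O(\ell^{n+1})$.

Finally, each term of $T^{\mu\nu}$ is quadratic in $\psi$, with bounded coefficient and at most two derivatives in all. The estimates above and the Cauchy-Schwarz inequality give $M(t)=O(\ell^{-2}\cdot\ell^3)$. So $\kappa$ is bounded. $\square$

\medskip

Minimal coupling is therefore unnecessary. To see that something is necessary, take a single oscillator field of the kind in (\ref{osc}), with the constant $E_j$ replaced by $\mu(1+\chi)$. Let the clock be $(1+s)f\,e^{-i\mu t}$, with $f$ real and normalized and $\mu>0$ fixed. Its final phase at $\mathbf x$ is $\mu\int(1+\chi)\sqrt{-g_{00}}\,dt$. Assign it the reading
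\begin{equation}\label{bad}
r=\int_0^\tau\!\!\int f^2\,(1+\chi)\sqrt{-g_{00}}\,d^3x\,dt .
\end{equation}
The clock and its twin both have $\Theta_\tau=\mu(1+s)^2dr$, so $D=0$. As $\ell\to0$ the phase becomes uniform across the clock, so that it returns ever more nearly intact. Yet its reading tends to $\int(1+\chi)\,dt$. There are three cases of interest.

First, let $\chi>-1$ be an ambient scalar field that vanishes in the laboratories, scaled by $\lambda$ on the gentler journeys. The dominant energy condition holds and $\kappa$ is bounded, but the clock is wrong whenever $\int\chi\,dt\ne0$. So the exclusion of ambient fields cannot be dropped. In the bimetric theory of Bekenstein (2004), discussed by Brown, the action hypothesis holds for the metric $\tilde g_{\mu\nu}$ to which matter couples, and fails in this way for $g_{\mu\nu}$.

Second, let $\chi$ be a multiple of $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$, with $\chi>-1$ and $\int\chi\,dt\ne0$. The action hypothesis now holds, and the laboratory ratio $(m_0+m_1)/(E_1-E_0)$ is $5/3$, yet arbitrarily small undamaged clocks are wrong. So the energy condition cannot be dropped from Theorem 4(b). The example can be written equally well in terms of the single metric $(1+\chi)^2g_{\mu\nu}$, relative to which it does obey the energy condition, and that is the metric the clock surveys. By Theorem 1 such behaviour always has the same price. An undamaged clock that errs by a fixed amount on a geodesic must have $\kappa$ growing at least as fast as $\ell^{-2}$.

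Third, let $\chi=0$. On a geodesic, (\ref{bad}) gives
\[
r-\tau=\frac12\int_0^\tau\!\!\int f^2R_{0m0n}x^mx^n\,d^3x\,dt+O(\ell^3).
\]
So the power $\ell^2$ in the bound cannot be raised. I do not claim that the constant 4 is optimal.

\medskip

The limits of these results should be kept in view. They concern test bodies confined to a tube. They do not cover self-gravitating clocks, or detectors coupled to a quantum field that fills space, such as those of Lorek \textit{et al.} and of Zambianco and Perche. They take the Lorentzian signature as given. And whether a particular instrument survives a particular journey remains a question about its constitution.

Within these limits, Brown's second thesis can be replaced by a more exact one. The form of the field equations does not by itself make clocks survey the metric, as the second case shows. But the gap need not be filled by postulating that the laws of matter are locally those of special relativity. It suffices that the instrument have a covariant action in which the metric is the only ambient field, and that the source it contributes to the field equations be dominated by its energy density. The first condition is what remains of universal coupling, and for a free body it is what makes the stress-energy conserved. Conservation and an energy condition are also the premises of the Geroch-Jang theorem. The chronometric significance of the metric therefore rests on the same kind of ground as its role in determining free fall.

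\section{Endnotes}

\noindent 1. That conservation of energy ties the rate of a clock to the weight of its internal energy is the burden of arguments by Dicke, Nordtvedt and Haugan for static weak fields; see Will (2014, section 2.2.1). The form $\Theta$ and its exterior derivative belong to the covariant phase space method (Lee and Wald 1990). Equation (\ref{recip}) is an instance of the reciprocity of Peierls (1952), and its analogue for rods is a relative of the Maxwell-Betti theorem in elasticity. The differential inequality behind Theorem 2 is the quantum Cram\'er-Rao bound, which Downes \textit{et al.} (2017) applied to the estimation of metrics. The use of an energy condition to control an arbitrary small body is due to Geroch and Jang. The proof of Theorem 5 uses the standard adiabatic expansion. What I take to be new are the bounds on rods and clocks, their sharpness, and the resulting derivation of the clock hypothesis.

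\medskip
\noindent 2. Prolong the curve slightly at both ends, and replace $g_{\mu\nu}(t,\mathbf x)$ by $g_{\mu\nu}(t,\vartheta(t)\mathbf x)$, where $\vartheta$ equals 1 on the original segment and falls smoothly to 0 on the added pieces. Equation (\ref{fermi}) then holds with $\vartheta\mathbf a$ and $\vartheta^2k$. No derivative of $\vartheta$ enters $J$, so short added pieces contribute correspondingly little to $\tau$ and $J$. The reading is what would be found on switching off the acceleration and the tidal field. Some such convention is needed once curvature couplings are allowed, since a curvature-dependent redefinition of $\psi$ can move the hands of the clock.

\section{References}

Anderson, James L. (1999). ``Does general relativity require a metric'', arXiv:gr-qc/9912051.

Bekenstein, Jacob D. (2004). ``Relativistic gravitation theory for the modified Newtonian dynamics paradigm'', \textit{Physical Review D} \textbf{70}, 083509.

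Ben-Ya'acov, Uri (2019). ``Proper-time measurement in accelerated relativistic systems'', arXiv:1907.05975.

Brown, Harvey R. (2009). ``The behaviour of rods and clocks in general relativity, and the meaning of the metric field'', arXiv:0911.4440; \textit{Einstein Studies} \textbf{14} (2018), 51-66.

Downes, T.G., J.R. van Meter, E. Knill, G.J. Milburn and C.M. Caves (2017). ``Quantum estimation of parameters of classical spacetimes'', \textit{Physical Review D} \textbf{96}, 105004; arXiv:1611.05449.

Eisele, Anton (1987). ``On the behaviour of an accelerated clock'', \textit{Helvetica Physica Acta} \textbf{60}, 1024-1037.

Fletcher, Samuel C. (2013). ``Light clocks and the clock hypothesis'', \textit{Foundations of Physics} \textbf{43}, 1369-1383.

Geroch, Robert and Pong Soo Jang (1975). ``Motion of a body in general relativity'', \textit{Journal of Mathematical Physics} \textbf{16}, 65-67.

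Hawking, S.W. and G.F.R. Ellis (1973). \textit{The Large Scale Structure of Space-Time}, Cambridge: Cambridge University Press.

Lee, Joohan and Robert M. Wald (1990). ``Local symmetries and constraints'', \textit{Journal of Mathematical Physics} \textbf{31}, 725-743.

Lorek, Krzysztof, Jorma Louko and Andrzej Dragan (2015). ``Ideal clocks -- a convenient fiction'', \textit{Classical and Quantum Gravity} \textbf{32}, 175003; arXiv:1503.01025.

Menon, Tushar, Niels Linnemann and James Read (2020). ``Clocks and chronogeometry: rotating spacetimes and the relativistic null hypothesis'', \textit{British Journal for the Philosophy of Science} \textbf{71}, 1287-1317.

Peierls, Rudolf E. (1952). ``The commutation laws of relativistic field theory'', \textit{Proceedings of the Royal Society A} \textbf{214}, 143-157.

Poisson, Eric, Adam Pound and Ian Vega (2011). ``The motion of point particles in curved spacetime'', \textit{Living Reviews in Relativity} \textbf{14}, 7.

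Read, James, Harvey R. Brown and Dennis Lehmkuhl (2018). ``Two miracles of general relativity'', \textit{Studies in History and Philosophy of Modern Physics} \textbf{64}, 14-25.

Sherwin, C.W. (1960). ``Some recent experimental tests of the `clock paradox'\,'', \textit{Physical Review} \textbf{120}, 17.

Weatherall, James Owen (2021). ``Two dogmas of dynamicism'', \textit{Synthese} \textbf{199} (Supplement 2), 253-275.

Will, Clifford M. (2014). ``The confrontation between general relativity and experiment'', \textit{Living Reviews in Relativity} \textbf{17}, 4; arXiv:1403.7377.

Zambianco, Matheus H. and T. Rick Perche (2025). ``Finite-size clocks in quantum field theory and the twin paradox'', arXiv:2512.06076.

\end{document}
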